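\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Loss}{\mathbf{L}}
\newcommand{\Lim}{\mathbf{L}^{\infty}}
\newcommand{\Gr}{\mathsf{Greedy}}
\newcommand{\Pa}{\mathsf{Patient}}

\title{A Short Analysis of the Dynamic Bipartite Matching Market\\ with Arrivals and Departures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the bipartite matching market of Kakimura and Zhu, in which agents arrive and depart at random and a planner tries to keep the fraction of unmatched agents small.
They bounded this loss for the Greedy and Patient algorithms, and concluded that waiting gives an exponential gain when both sides search for partners, but not when only one side does.
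We give a short, self-contained proof of all their main theorems.
The four algorithms are treated together by computing the drift of one quadratic function of the pool sizes; stationary distributions, mixing times and tail recursions are not needed.
The same computation determines the limiting losses exactly.
In particular, the two 1-sided algorithms have equal limiting losses, and the logarithmic factor in the bound for the 2-sided Greedy algorithm can be removed.
\end{abstract}

\section{Introduction}

In kidney exchange, ride-hailing and freight exchange, participants come and go while the market is running.
A planner can match them at once, or wait for more options at the risk of losing them.
Akbarpour, Li and Oveis Gharan~\cite{ALO} studied this choice on a sparse random graph.
They compared the \emph{Greedy} algorithm, under which an agent searches for a partner on arrival, with the \emph{Patient} algorithm, under which she searches just before departing.

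Kakimura and Zhu~\cite{KZ} carried the comparison over to bipartite markets, where either both sides search (the \emph{2-sided} market) or only one does (the \emph{1-sided} market).
Their upper bounds rest on a separate study of the stationary distribution of each of four two-dimensional Markov chains.
This paper replaces those four studies by one short argument.

\subsection{Our Contributions}

\begin{itemize}
\item We prove the upper bounds of~\cite{KZ} for all four algorithms and all densities. Along the way we obtain the exact limiting losses, with a convergence rate.
\item We derive the lower bounds of~\cite{KZ} by short counting arguments, so that all five of their main theorems are covered.
\end{itemize}

\paragraph{Theoretical Guarantee}
Theorems~\ref{thm:G2}--\ref{thm:LB1} below imply, in the same order, Theorems~3.1--3.5 of~\cite{KZ}.
Table~\ref{tab:summary} compares the upper bounds when both sides have the same density~$d$.
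All comparisons refer to the arXiv version of~\cite{KZ}; we have not seen the text of the journal version.

\begin{table}[ht]
\centering
\caption{Upper bounds on the limiting loss in a balanced market.}\label{tab:summary}
\smallskip
\begin{tabular}{lcc}
\toprule
Setting & Kakimura and Zhu~\cite{KZ} & This paper\\
\midrule
2-sided Greedy & $\log(d+3)/d$ & $(\log 2)/d$\\
2-sided Patient & $2e^{-Cd}$ for some $C>0$ & $e^{-d/2}$\\
1-sided Greedy and Patient & $\log(d+3)/d$ & $\log(d+1)/d$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Technical Highlights}
Two observations shorten the proof.
First, the loss is a time average, so it is enough to control the time-averaged squared distance of the pool sizes from the point where inflow equals outflow.
One application of Dynkin's formula does this, starting from the empty market.
Second, the two flow equations at that point yield a single inequality, $\mu e^{\mu}\le d_b$, which is common to the four algorithms and implies every logarithmic upper bound in~\cite{KZ}.
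Here $\mu$ is the rescaled perishing rate on the smaller side.

\subsection{Related Work}

\paragraph{Matching Markets with Departures}
The model and the Markov chains used here are those of~\cite{KZ}, which builds on~\cite{ALO}.
Kakimura and Zhu already found that the inactive pool concentrates at the same value under both 1-sided algorithms.
They credit Jiang~\cite{Jiang} with earlier lower bounds for the 2-sided market.
In the non-bipartite market, the upper bounds of~\cite{ALO} are $(\log 2)/d$ for Greedy and $e^{-d/2}/2$ for Patient.
B\"aumler et al.~\cite{BBKZ} treat non-exponential staying times in that market, also without using a stationary distribution.
Dai and He~\cite{DH} describe Greedy and Patient in a heterogeneous market by differential equations, and analyze these with the Poincar\'e--Bendixson theorem.

\paragraph{Drift Methods}
Bounding expectations by applying the generator to a Lyapunov function is a standard technique; see Glynn and Zeevi~\cite{GZ}.
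Ying~\cite{Ying} uses generators to bound the steady-state mean-square distance from a stable mean-field equilibrium.
He, Wei and Xu~\cite{HWX} use Lyapunov drift and Dynkin's formula over a finite horizon, in a matching model with a fixed compatibility network.
We claim no novelty for the technique.
Our contribution is the explicit quadratic function of Lemma~\ref{lem:drift} and the common treatment of the four algorithms.
No result of the papers above is used in the proofs.

\subsection{Organization}
Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the theorems.
Section~\ref{sec:overview} formulates the key proposition.
The upper bounds are proved in Sections~\ref{sec:markov} and~\ref{sec:UB}, and the lower bounds in Section~\ref{sec:LB}.
Section~\ref{sec:conclusion} concludes.

\section{Model Definition}\label{sec:model}

\paragraph{Bipartite Matching Market}
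The market starts empty and runs during $[0,T]$.
Agents of types $a$ and $b$ arrive by independent Poisson processes of rates $\lambda_a$ and $\lambda_b$.
Each agent has an independent exponential clock of mean $1$, started on arrival, and becomes \emph{critical} when it rings.
Each pair of agents of different types is compatible with probability $p$, independently.
Two compatible agents who are both present may be matched, and then they leave.
A critical agent who is not matched \emph{perishes}.

Let $A_t$ and $B_t$ be the \emph{pool sizes}, that is, the numbers of agents of the two types present at time $t$.
The \emph{densities} $d_a=\lambda_ap$ and $d_b=\lambda_bp$ are fixed positive numbers, so $\lambda_a,\lambda_b\to\infty$ means $p\to0$.
We assume $p\le1/2$ and $T\ge1$, and put
\[
D=d_a+d_b,\qquad \Delta=|d_a-d_b|/D .
\]
Constants in $O(\cdot)$ depend only on $d_a$ and $d_b$.

\paragraph{Matching Algorithms}
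Let $P_i$ be the expected number of agents of type $i\in\{a,b\}$ who perish by time $T$ under a given algorithm.
Its \emph{losses} are
\[
\Loss_i=\frac{P_i}{\lambda_iT},\qquad
\Loss=\frac{P_a+P_b}{(\lambda_a+\lambda_b)T}=\frac{d_a\Loss_a+d_b\Loss_b}{D}.
\]

\paragraph{2-sided/1-sided Greedy and Patient Algorithms}
An agent \emph{searches} by examining her compatibility with everyone in the opposite pool, and is matched if she finds a compatible partner.
Under $\Gr_2$ every agent searches on arrival.
Under $\Pa_2$ every agent still present searches on becoming critical.
The algorithms $\Gr_1$ and $\Pa_1$ are the same, except that agents of type $a$ never search.
The choice among several partners is arbitrary, but as in~\cite{KZ} the algorithms are local: the choice cannot use unexamined pairs or future events.

\paragraph{Optimal and Omniscient Algorithms}
An algorithm has \emph{no departure information} if it acts only on the past and present, and every agent who becomes critical in the pool perishes.
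Both Greedy algorithms are of this kind.
We write $\mathsf{OPT}$ for the best such algorithm, and $\mathsf{OMN}$ for the best algorithm that knows the entire future.

\section{Main Results}\label{sec:results}

We will show that the losses of each of the four algorithms converge as $p\to0$ and $T\to\infty$, jointly or in either order.
The limits are denoted by $\Lim_a$, $\Lim_b$ and $\Lim$.
The lower bounds hold for each fixed $p$ in the long run, which is the regime $T\to\infty$ of~\cite[Section~3]{KZ}.

\subsection{2-sided Matching Algorithms}

\begin{theorem}\label{thm:G2}
If $d_a\ge d_b$, then $\Gr_2$ satisfies
\[
\Lim_a\le\frac{d_a-d_b+\log2}{d_a},\qquad
\Lim_b\le\frac{\log 2}{d_b},\qquad
\Lim\le\Delta+\frac{2\log2}{D}.
\]
\end{theorem}

\begin{theorem}\label{thm:P2}
Let $d_a\ge d_b$ and $\gamma=\max\{d_a-d_b,\ d_a/(1+d_b),\ d_a/2\}$. Then $\Pa_2$ satisfies
\[
\Lim_a\le\frac{d_a-d_b+\log(1+d_b)}{d_a},\qquad
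\Lim_b\le e^{-\gamma},\qquad
\Lim\le\Delta+\frac{\log(1+d_b)}{D}+e^{-\gamma}.
\]
If $d_a=d_b$, then $\Lim\le e^{-d_a/2}$.
\end{theorem}

\begin{theorem}\label{thm:LB2}
If $d_a\ge d_b$, then
\begin{align*}
\liminf_{T\to\infty}\Loss(\mathsf{OPT})&\ge\max\Big\{\Delta,\ \frac1{1+2d_a}\Big\},\\
\liminf_{T\to\infty}\Loss(\mathsf{OMN})&\ge\max\Big\{\Delta,\ \frac12\Big(\frac{e^{-d_a}}{1+d_a}+\frac{e^{-d_b}}{1+d_b}\Big)\Big\}.
\end{align*}
\end{theorem}

\subsection{1-sided Matching Algorithms}

\begin{theorem}\label{thm:one}
For all $d_a$ and $d_b$, the algorithms $\Gr_1$ and $\Pa_1$ have the same limiting losses.
With $s^+=\max\{s,0\}$, these satisfy
\begin{gather*}
\Lim_a\le\frac{(d_a-d_b)^++\log(1+d_b)}{d_a},\qquad
\Lim_b\le\frac{(d_b-d_a)^++\log(1+d_b)}{d_b},\\
\Lim\le\Delta+\frac{2\log(1+d_b)}{D}.
\end{gather*}
\end{theorem}

\begin{theorem}\label{thm:LB1}
If $d_b\ge1$, then
\begin{align*}
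\liminf_{T\to\infty}\Loss(\Gr_1)&\ge\max\Big\{\Delta,\ \frac1{1+2d_b}\Big\},\\
\liminf_{T\to\infty}\Loss(\Pa_1)&\ge\max\Big\{\Delta,\ \frac{1+\log d_b}{(1+p)D}\Big\}.
\end{align*}
\end{theorem}

To compare Theorems~\ref{thm:LB2} and~\ref{thm:LB1} with the formulas in~\cite{KZ}, use $d_i^2/\lambda_i=pd_i$ and $\log(1+p)\le1$.

\section{Performance Analysis: Proof Overview}\label{sec:overview}

We follow the rescaled pool sizes $Z_t=(pA_t,pB_t)$ and write $z=(x,y)\in[0,\infty)^2$ for a state.
A search in a pool of rescaled size $s$ succeeds with probability close to
\[
\phi(s)=1-e^{-s}.
\]
Put $\sigma=1$ in the 2-sided market and $\sigma=0$ in the 1-sided market.
The limiting rescaled rate $m$ of matches, and the rates $\ell_a,\ell_b$ of perishing, are defined by the following table.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & $m(z)$ & $\ell_a(z)$ & $\ell_b(z)$\\
\midrule
Greedy & $d_b\phi(x)+\sigma d_a\phi(y)$ & $x$ & $y$\\
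Patient & $y\phi(x)+\sigma x\phi(y)$ & $x-\sigma x\phi(y)$ & $y-y\phi(x)$\\
\bottomrule
\end{tabular}
\end{center}
The net inflow to the pools is $F=(F_a,F_b)$, where
\[
F_i=d_i-m-\ell_i\qquad(i=a,b).
\]

\begin{proposition}\label{prop:main}
For each of the four algorithms, $F$ has a unique zero $z^*$ in $[0,\infty)^2$, and
\[
\Loss_i=\frac{\ell_i(z^*)}{d_i}+O\big(\sqrt{p+1/T}\,\big)\qquad(i=a,b).
\]
\end{proposition}

We first check that $F$ is the drift of $Z_t$ up to a small error (Section~\ref{sec:markov}).
We then show that $F$ decreases a quadratic function centered at $z^*$, which gives the proposition (Section~\ref{sec:conc}).
The upper bounds are finally read off from the equations $F(z^*)=0$ (Section~\ref{sec:bound}).

\section{Formulation by Markov Chains}\label{sec:markov}

Reveal the compatibility of a pair only when a search examines it.
No pair is examined twice.
Indeed, under Greedy a pair can be examined only when its later member arrives, and under Patient the searching agent leaves at once.
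So, whatever the past, a search in a pool of $s/p$ agents succeeds with probability
\[
\phi_p(s)=1-(1-p)^{s/p}=1-e^{-\kappa s},\qquad\text{where } \kappa=-\frac{\log(1-p)}{p}\in[1,1+p].
\]
As the clocks are memoryless, $Z_t$ is a Markov chain.

In state $z$, agents of the two types arrive at rates $d_a/p$ and $d_b/p$, and become critical at rates $x/p$ and $y/p$.
Each such event changes each coordinate by at most $p$.
Let $m^p,\ell_i^p,F^p$ denote $m,\ell_i,F$ with $\phi$ replaced by $\phi_p$.
Then matches occur at rate $m^p(z)/p$, and agents of type $i$ perish at rate $\ell_i^p(z)/p$.
Counting an agent matched on arrival as entering and leaving, we see that the drift of $Z_t$ is $F^p$.
Moreover,
\begin{equation}\label{eq:loss}
\Loss_i=\frac1{d_iT}\int_0^T\E\,\ell_i^p(Z_t)\,dt .
\end{equation}
Since $0\le\phi_p(s)-\phi(s)\le(\kappa-1)se^{-s}\le p$, we have
\begin{equation}\label{eq:approx}
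|F^p(z)-F(z)|+|\ell_i^p(z)-\ell_i(z)|=O\big(p(1+|z|)\big).
\end{equation}

Finally, the agents of type $i$ who have arrived by time $t$ and whose clocks have not yet rung are Poisson in number, with mean $\lambda_i(1-e^{-t})$.
Under any algorithm they include the whole pool of type $i$.
Hence, uniformly in $t$,
\begin{equation}\label{eq:moments}
\E A_t\le\lambda_a,\qquad \E B_t\le\lambda_b,\qquad \E|Z_t|^2=O(1).
\end{equation}

\section{Upper Bounds of Loss}\label{sec:UB}

\subsection{Concentration of Pool Sizes: Proof of Proposition~\ref{prop:main}}\label{sec:conc}

Written out, the net inflows are
\begin{align*}
\text{Greedy:}&\quad F_a=d_a-x-m(z), & F_b&=d_b-y-m(z),\\
\text{Patient:}&\quad F_a=d_a-x-y\phi(x), & F_b&=d_b-y-\sigma x\phi(y).
\end{align*}
For fixed $y$, the function $F_a$ is strictly decreasing in $x$, nonnegative at $x=0$ and nonpositive at $x=d_a$.
It therefore has a unique root $x(y)\in[0,d_a]$, which is continuous in $y$.
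The function $F_b(x(y),y)$ is nonnegative at $y=0$ and nonpositive at $y=d_b$.
Thus $F$ has a zero $z^*=(x^*,y^*)\in[0,d_a]\times[0,d_b]$.

Write $u=x-x^*$ and $v=y-y^*$, and define
\[
Q(z)=u^2+v^2+K(u-v)^2,\qquad\text{where } K=\begin{cases}D&\text{for Greedy,}\\0&\text{for Patient.}\end{cases}
\]

\begin{lemma}\label{lem:drift}
For all $z\in[0,\infty)^2$, we have $\frac12\nabla Q(z)\cdot F(z)\le-e^{-D}|z-z^*|^2$.
In particular, $z^*$ is the only zero of $F$.
\end{lemma}

\begin{proof}
\emph{Greedy.}
As $0\le\phi'\le1$, we can write $m(z)-m(z^*)=\alpha u+\beta v$ with $\alpha\in[0,d_b]$ and $\beta\in[0,d_a]$.
Subtracting $F(z^*)=0$ gives $F_a=-u-(\alpha u+\beta v)$ and $F_b=-v-(\alpha u+\beta v)$.
Hence
\[
\tfrac12\nabla Q\cdot F=-u^2-v^2-(u+v)(\alpha u+\beta v)-D(u-v)^2\le-u^2-v^2,
\]
because $(u+v)(\alpha u+\beta v)\ge(\alpha+\beta)uv\ge-D(u-v)^2$.

\emph{Patient.}
Subtracting $F_a(z^*)=0$ gives $F_a=-u-y\big(\phi(x)-\phi(x^*)\big)-\phi(x^*)v$.
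Since $\phi$ is increasing and $x^*\le D$, it follows that $uF_a\le-u^2+\phi(D)|uv|$.
In the same way, $vF_b\le-v^2+\phi(D)|uv|$.
Adding these and using $2|uv|\le u^2+v^2$, we get
\[
\tfrac12\nabla Q\cdot F\le-\big(1-\phi(D)\big)(u^2+v^2)=-e^{-D}(u^2+v^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $\mathcal G$ be the generator of $Z_t$.
A jump $h$ changes $Q$ by $\nabla Q\cdot h+O(p^2)$, and the total jump rate is at most $(D+x+y)/p$.
By~\eqref{eq:approx} and Lemma~\ref{lem:drift},
\[
\mathcal GQ(z)=\nabla Q(z)\cdot F^p(z)+O\big(p(1+|z|)\big)\le-2e^{-D}|z-z^*|^2+O\big(p(1+|z|^2)\big).
\]
We apply Dynkin's formula, $\E Q(Z_T)-Q(0)=\int_0^T\E\,\mathcal GQ(Z_t)\,dt$.
It is valid because $Q$ is a polynomial, while the pool sizes and the number of jumps up to time $T$ are at most twice the Poisson number of arrivals.
Using $Q\ge0$, $Q(0)=O(1)$ and~\eqref{eq:moments}, we obtain
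\begin{equation}\label{eq:conc}
\frac1T\int_0^T\E|Z_t-z^*|^2\,dt=O(p+1/T).
\end{equation}

Now $|x\phi(y)-x^*\phi(y^*)|\le|u|+x^*|v|$, and likewise with the coordinates exchanged.
Together with~\eqref{eq:approx}, this gives
\[
\ell_i^p(z)=\ell_i(z^*)+O\big(|z-z^*|+p(1+|z|)\big).
\]
Insert this into~\eqref{eq:loss}, and apply the Cauchy--Schwarz inequality with~\eqref{eq:conc} and~\eqref{eq:moments}.
\end{proof}

\subsection{Bounding the Loss}\label{sec:bound}

In this subsection $(x,y)$ stands for $z^*$, and $m,\ell_a,\ell_b$ are evaluated there.
Put $\mu=\min\{\ell_a,\ell_b\}$.
The equations $d_a=m+\ell_a$ and $d_b=m+\ell_b$ give $\ell_a-\ell_b=d_a-d_b$.
By Proposition~\ref{prop:main},
\begin{equation}\label{eq:mu}
\Lim_a=\frac{(d_a-d_b)^++\mu}{d_a},\qquad
\Lim_b=\frac{(d_b-d_a)^++\mu}{d_b},\qquad
\Lim=\Delta+\frac{2\mu}{D}.
\end{equation}
All four algorithms satisfy
\begin{equation}\label{eq:two}
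\ell_a\le x\qquad\text{and}\qquad\ell_b\le d_be^{-x}.
\end{equation}
The first inequality is clear from the table.
The second holds for Greedy since $\ell_b=d_b-m\le d_b-d_b\phi(x)$, and for Patient since $\ell_b=ye^{-x}$ and $y\le d_b$.
Consequently $e^\mu-1\le\mu e^{\mu}\le\ell_be^{x}\le d_b$, that is,
\begin{equation}\label{eq:log}
\mu\le\log(1+d_b).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:G2}]
Here $x=\ell_a\ge\ell_b=y=\mu$.
So $d_b\ge m=d_b\phi(x)+d_a\phi(y)\ge2d_b\phi(\mu)$, which means $\mu\le\log2$.
Now apply~\eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P2}]
The bound on $\Lim_a$ follows from~\eqref{eq:mu} and~\eqref{eq:log}.
The inequality $\ell_a\ge\ell_b$ says that $xe^{x}\ge ye^{y}$, so $x\ge y$.
Since $y\le d_b$ and $\phi(x)\le\min\{1,x\}$, the equation $F_a=0$ gives
\[
d_a=x+y\phi(x)\le x+\min\{d_b,\ d_bx,\ x\}.
\]
Thus $x\ge\gamma$, and $\Lim_b\le e^{-\gamma}$ by~\eqref{eq:two}.
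The weighted average of the two bounds gives the bound on $\Lim$.
If $d_a=d_b$, then $\Lim=\Lim_b\le e^{-d_a/2}$ by~\eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The bounds follow from~\eqref{eq:mu} and~\eqref{eq:log}.
Under $\Pa_1$, the equation $F_b=0$ reads $y=d_b$.
So for both 1-sided algorithms $x$ is the unique root of $x+d_b\phi(x)=d_a$, and equality holds in both parts of~\eqref{eq:two}.
Their limiting losses therefore coincide.
\end{proof}

\section{Lower Bounds}\label{sec:LB}

We now prove Theorems~\ref{thm:LB2} and~\ref{thm:LB1}.
Let $M$ be the expected number of matched pairs, and let $\bar A,\bar B$ be the averages of $\E A_t,\E B_t$ over $[0,T]$.
Every arriving agent is matched, perishes, or is still present at time $T$.
Hence, by~\eqref{eq:moments},
\begin{equation}\label{eq:count}
\lambda_i(T-1)\le M+P_i\le\lambda_iT\qquad(i=a,b).
\end{equation}
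Subtracting gives $|P_a-P_b|\ge|\lambda_a-\lambda_b|T-\lambda_a-\lambda_b$.
So every algorithm has $\Loss\ge\Delta-1/T$, and only the second entry of each maximum remains to be proved.

\subsection{Lower Bounds for $\mathsf{OPT}$ and $\Gr_1$}

Without departure information, $P_a=T\bar A$ and $P_b=T\bar B$.
Each match uses a compatible pair that was formed when its later member arrived.
Counting such pairs gives $M\le T(d_a\bar B+d_b\bar A)$.
Under $\Gr_1$ only pairs formed by an arrival of type $b$ are used, so $M\le Td_b\bar A$.
Thus $M\le c(P_a+P_b)$, with $c=d_a$ for $\mathsf{OPT}$ (where $d_a\ge d_b$) and $c=d_b$ for $\Gr_1$.
Summing~\eqref{eq:count} over $i$ gives
\[
(\lambda_a+\lambda_b)(T-1)\le2M+P_a+P_b\le(1+2c)(P_a+P_b).
\]
That is, $\Loss\ge(1-1/T)/(1+2c)$. \qed

\subsection{Lower Bound for $\mathsf{OMN}$}

As in~\cite{ALO,KZ}, we count agents who never meet a compatible partner.
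Consider an agent of type $a$ who arrives at time $t$ and whose clock rings at time $t+s\le T$.
The number of compatible agents whose interval from arrival to ringing meets $[t,t+s]$ is Poisson with mean at most $d_b(1+s)$.
If there are none, she perishes.
Therefore
\[
\Loss_a\ge\frac1T\int_0^T\!\!\int_0^{T-t}e^{-s}e^{-d_b(1+s)}\,ds\,dt\ \longrightarrow\ \frac{e^{-d_b}}{1+d_b}\qquad(T\to\infty),
\]
and symmetrically for $\Loss_b$.
Since $d_a\ge d_b$, the larger of these two limits has weight $d_a/D\ge1/2$ in $\Loss$.
This gives the bound. \qed

\subsection{Lower Bound for $\Pa_1$}

Here $P_a=T\bar A$, and an agent of type $b$ leaves only when her own clock rings.
The pairs (arrival time, ringing time) of type $b$ form a Poisson process in the plane.
So $B_t$ has mean $\lambda_b(1-e^{-t})$ and is independent of the ringing times of type $b$ in $[0,t]$.
Given this whole Poisson process, the law of $A_t$ depends only on those ringing times, which are the times of the searches.
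Hence $A_t$ and $B_t$ are independent, and by Jensen's inequality
\[
P_b=\int_0^T\lambda_b(1-e^{-t})\,\E(1-p)^{A_t}\,dt\ge\lambda_bT(1-p)^{\bar A}-\lambda_b .
\]
Put $w=p\bar A$. Applying $e^s\ge1+s$ with $s=\log(\kappa d_b)-\kappa w$, and then $1\le\kappa\le1+p$ and $d_b\ge1$, we conclude that
\[
D\,\Loss+\frac{d_b}{T}\ge w+d_be^{-\kappa w}\ge\frac{1+\log(\kappa d_b)}{\kappa}\ge\frac{1+\log d_b}{1+p}.
\]
Letting $T\to\infty$ completes the proof. \qed

\section{Conclusion}\label{sec:conclusion}

The limiting loss of each of the four algorithms is determined by two flow equations, and one drift inequality justifies the passage to the limit.
In a balanced market of density $d$, the 1-sided loss is exactly $x/d$ with $xe^x=d$, which is asymptotic to $(\log d)/d$ for large $d$.
Letting the second side search greedily lowers the loss to at most $(\log2)/d$, and letting both sides wait lowers it to at most $e^{-d/2}$.

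Our error term is intended for fixed densities, since its constant grows exponentially with $D$.
A regime in which the densities grow with the arrival rates would need a finer estimate.

\begin{thebibliography}{9}

\bibitem{ALO}
M.~Akbarpour, S.~Li, and S.~Oveis Gharan.
Thickness and information in dynamic matching markets.
\emph{Journal of Political Economy}, 128(3):783--815, 2020.

\bibitem{BBKZ}
J.~B\"aumler, M.~Bullinger, S.~Kober, and D.~Zhu.
Superiority of instantaneous decisions in thin dynamic matching markets.
arXiv:2206.10287, 2022.

\bibitem{DH}
X.~Dai and H.~He.
An ODE model for dynamic matching in heterogeneous networks.
arXiv:2302.09757, 2023.

\bibitem{GZ}
P.~W. Glynn and A.~Zeevi.
Bounding stationary expectations of Markov processes.
In \emph{Markov Processes and Related Topics: A Festschrift for Thomas G. Kurtz}, pages 195--214. IMS, 2008.

\bibitem{HWX}
S.~He, Y.~Wei, and J.~Xu.
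Longest-queue policies in dynamic matching with abandonments.
arXiv:2611.01431, 2026.

\bibitem{Jiang}
W.~Jiang.
Bipartite matching model with dynamic arrivals and departures.
\emph{International Journal of Modeling, Simulation, and Scientific Computing}, 9(4), 2018.

\bibitem{KZ}
N.~Kakimura and D.~Zhu.
Dynamic bipartite matching market with arrivals and departures.
arXiv:2110.10824, 2021.
Journal version: Dynamic bipartite matching markets with stochastic arrivals and departures, \emph{Mathematics of Operations Research}, doi:10.1287/moor.2023.0333.

\bibitem{Ying}
L.~Ying.
On the rate of convergence of mean-field models: Stein's method meets the perturbation theory.
arXiv:1510.00761, 2015.

\end{thebibliography}

\end{document}
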